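\documentclass[envcountsame,envcountreset,envcountsect]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\E}{\op{E}}
\newcommand{\A}{\op{A}}
\newcommand{\X}{\op{X}}
\newcommand{\F}{\op{F}}
\newcommand{\U}{\op{U}}
\newcommand{\Y}{\op{Y}}
\newcommand{\Since}{\op{S}}
\newcommand{\Past}{\op{P}}
\newcommand{\Finf}{\op{F}^{\infty}}
\newcommand{\EX}{\op{EX}\,}
\newcommand{\AX}{\op{AX}\,}
\newcommand{\EF}{\op{EF}\,}
\newcommand{\AF}{\op{AF}\,}
\newcommand{\AG}{\op{AG}\,}
\newcommand{\dx}{{\downarrow}x.\,}
\newcommand{\rt}{\mathit{root}}
\newcommand{\HB}[1]{\mathrm{HB}(#1)}
\newcommand{\prop}{\mathrm{PROP}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\TWOEXP}{\textup{\textbf{2EXPTIME}}}

\spnewtheorem{mydefinition}[theorem]{Definition}{\bfseries}{}

\begin{document}

\title{Hybrid Branching-Time Logics without Pebbles}
\author{Claude}
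\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Hybrid branching-time logics add one state variable and the downarrow-binder to CTL-like logics. Weber showed that their satisfiability problem is \TWOEXP-complete, from the logic with only ``next'' and ``future'' up to the logic with until, fairness and past. His upper bound rests on two-way alternating tree automata with a pebble.

We give a short proof of the whole theorem that uses no pebbles, no two-way or alternating automata, and no complementation or determinization. A formula is satisfiable if and only if there is a tree that an ordinary non-deterministic automaton accepts wherever a single mark is placed. Accepting runs for all placements of the mark can be recorded with two sets and one list per node.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In a hybrid logic, a formula can give a name to a state and recognize that state later. The binder ${\downarrow}x$ stores the current state in the variable $x$, the atom $x$ tests for it, and $@_x$ returns to it. With an unbounded supply of variables, satisfiability is non-elementary already on linear structures \cite{FranceschetRS03}. With one variable, the linear-time logic is complete for exponential space \cite{SchwentickW07,BozzelliL10}.

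Weber \cite{Weber07,Weber09} introduced the corresponding one-variable logics for branching time. His main theorem states that they are all \TWOEXP-complete, from the hybrid logic of $\X$ and $\F$ to hybrid ECTL+Past. Kara et al.\ \cite{KaraWLS09} continued this work with hybrid $\mathrm{CTL}^+$.

The difficult half of the theorem is the upper bound. In \cite{Weber07}, a formula becomes a two-way alternating automaton with one pebble, which is then simulated by a non-deterministic automaton. The simulation invokes memoryless determinacy and distinguishes four kinds of rejecting paths. It maintains summaries of upward and downward excursions, with and without the pebble, and a system of breakpoints. We know of no published proof that avoids pebble automata.

This paper gives such a proof. The upper bound takes three steps.
\begin{enumerate}
\item Binders are replaced by propositions. What remains is a formula $\psi$ of ECTL+Past that has to hold in $T[m]$ for every node $m$, where $T[m]$ is the tree $T$ with the proposition $x$ true at $m$ only.
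\item A tableau turns $\psi$ into a non-deterministic Streett tree automaton with exponentially many states.
\item The runs of this automaton on all the trees $T[m]$ are merged into one labeling of $T$. Finding such a labeling is a Streett game.
\end{enumerate}
The third step replaces the analysis of pebble automata. It is easy because a run on $T[m]$ consists of a finite path to $m$ and of runs on subtrees that do not contain the mark. Such runs never split, so they can be kept in a list. We also prove the lower bound in full. Only two results are used without proof: the running time for solving Streett games, and the characterization of \TWOEXP{} by alternating exponential space.

Several of the ideas have earlier sources. Naming binder subformulas by propositions is from \cite{Weber07}, as is the use of a counter and of $x$ in the lower bound. The variable is viewed as a proposition in \cite{KaraWLS09}, and the tableau follows the classical pattern of \cite{VardiW86}. After the first step, one could remove the quantifier over $m$ by complementation. That is how quantified CTL is decided \cite{LaroussinieM14}, and it relies on the simulation theorem for alternating tree automata \cite{MullerS95}, which is far harder than what is needed here. The work closest to our third step is by Boigelot, Fontaine and Vergain \cite{BoigelotFV23}. They eliminate a universal first-order quantifier from B\"uchi word automata without complementation, by an argument about ultimately periodic words. Letting the older of two merging runs survive is a device from determinization \cite{Safra88}, and it appears in list form in \cite{EsparzaKRS17}. Our contribution is the resulting certificate for trees (Lemma~\ref{lem:certificate}) and the proof built on it.

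Section~\ref{sec:defs} defines the logics and the automata. Section~\ref{sec:satisfiability} contains the lower bound, the first two steps, and the main theorem. The third step is carried out in Section~\ref{sec:automata}, and Section~\ref{sec:conclusion} lists some questions.

\section{Preliminaries}\label{sec:defs}

A \emph{tree} is a non-empty prefix-closed set $T\subseteq\mathbb{N}^*$ in which every node $v$ has finitely many, and at least one, \emph{children} $v\cdot c$. It is \emph{$k$-ary} if every node has exactly $k$ children. The root is $\varepsilon$, the prefix order is $\le$, and $T_v$ is the subtree rooted at $v$. A \emph{path} is a sequence of nodes, each a child of the preceding one. Paths are infinite unless stated otherwise. Trees carry a labeling $V:T\to2^{\prop}$ for a finite set $\prop$ of propositions.

In \cite{Weber07}, trees are $k$-ary for some $k$. To cover every reading of this convention, we let satisfiability refer to any one of the following classes:
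\begin{enumerate}[(a)]
\item the $k$-ary trees, for a fixed $k\ge2$;
\item the trees that are $k$-ary for some $k$;
\item all trees.
\end{enumerate}
All results hold for each of the three.

\subsection{Branching-Time Logics}

The formulas of ECTL+Past are
\[
\varphi::=\top\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\EX\varphi\mid\E(\varphi\U\varphi)\mid\A(\varphi\U\varphi)\mid\E\Finf\varphi\mid\Y\varphi\mid\varphi\Since\varphi
\]
with $p\in\prop$. At a node $v$,
\begin{itemize}
\item $\EX\alpha$ holds if $\alpha$ holds at some child of $v$;
\item $\E(\alpha\U\beta)$, respectively $\A(\alpha\U\beta)$, holds if some, respectively every, path from $v$ has a node satisfying $\beta$ such that all earlier nodes of the path satisfy $\alpha$;
\item $\E\Finf\alpha$ holds if some path from $v$ has infinitely many nodes satisfying $\alpha$;
\item $\Y\alpha$ holds if $v$ has a parent and $\alpha$ holds there;
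\item $\alpha\Since\beta$ holds if $\beta$ holds at some $u\le v$ and $\alpha$ at all $u'$ with $u<u'\le v$.
\end{itemize}
Besides the Boolean abbreviations, we write $\EF\alpha$ for $\E(\top\U\alpha)$, $\AF\alpha$ for $\A(\top\U\alpha)$, $\AG\alpha$ for $\neg\EF\neg\alpha$, $\AX\alpha$ for $\neg\EX\neg\alpha$, and $\Past\alpha$ for $\top\Since\alpha$.

\subsection{Hybrid Branching-Time Logics}

\begin{mydefinition}[\cite{Weber07}]
For $C\subseteq\{\X,\F,\U,\Finf,\Y,\Past,\Since\}$, the logic $\HB{C}$ has propositions, Boolean connectives, the modalities in $C$, and five hybrid constructs. A formula is evaluated at a node $v$, with a node $m$ as the value of the single variable $x$:
\[
\begin{array}{lcl@{\qquad}lcl}
T,v,m\models x&\text{iff}&v=m, & T,v,m\models @_x\alpha&\text{iff}&T,m,m\models\alpha,\\
T,v,m\models\rt&\text{iff}&v=\varepsilon, & T,v,m\models @_{\rt}\alpha&\text{iff}&T,\varepsilon,m\models\alpha,\\
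T,v,m\models\dx\alpha&\text{iff}&T,v,v\models\alpha.
\end{array}
\]
The other operators leave $m$ unchanged. A formula $\varphi$ is \emph{satisfiable} if $T,v,m\models\varphi$ for some $T$, $v$ and $m$.
\end{mydefinition}

We will also use $x$ as an ordinary proposition outside $\prop$. The tree $T[m]$ is obtained from $T$ by adding $x$ to the label of the node $m$.

\subsection{Tree Automata}

A \emph{Streett pair} over a set $Q$ is a pair $(L,G)$ of subsets of $Q$. An infinite sequence over $Q$ satisfies it if the sequence visits $L$ finitely often or $G$ infinitely often. This does not depend on any finite prefix of the sequence.

A \emph{Streett tree automaton} $\aut=(Q,\Sigma,I,\Delta,\Omega)$ has a finite set $Q$ of states, a finite alphabet $\Sigma$, initial states $I\subseteq Q$, transitions $\Delta\subseteq Q\times\Sigma\times2^Q$, and a set $\Omega$ of Streett pairs over $Q$. A \emph{move} at a node $v$ from the state $q$ on the letter $a$ is a map $\mu$ from the children of $v$ to $Q$ whose image $P$ satisfies $(q,a,P)\in\Delta$.

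A \emph{run} is a map $\rho:T\to Q$ whose restriction to the children of any node $v$ is a move from $\rho(v)$ on the label of $v$. A sequence of states is \emph{fair} if it satisfies all pairs in $\Omega$, and a run is \emph{fair} if its states along every path form a fair sequence. The automaton \emph{accepts} $T$ if it has a fair run on $T$ that starts in $I$.

In a \emph{Streett game}, two players move a token along the edges of a finite graph, each from their own positions. A player who cannot move loses. The first player wins an infinite play if it satisfies a given set of Streett pairs over the positions.

\begin{proposition}[\cite{PitermanP06}]\label{prop:streett}
The winner of a Streett game with $n$ positions and $g\ge1$ pairs can be determined in time $(ng)^{O(g)}$.
\end{proposition}

\section{Complexity of the Satisfiability Problem}\label{sec:satisfiability}

We begin with the lower bound. The variable is used to compare a node with its ancestor at distance $2^n$.

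\begin{proposition}\label{prop:hard}
Satisfiability of $\HB{\X,\F}$ is \TWOEXP-hard.
\end{proposition}
\begin{proof}
Every language in \TWOEXP{} is decided in exponential space by an alternating one-tape Turing machine $M$ that halts on all branches \cite{ChandraKS81}. We may assume that each configuration has a $0$-successor and a $1$-successor, and that a halting configuration is its own successor.

Given an input, we write configurations as words of length $2^n$ over a fixed alphabet $\Gamma$, where $n\ge1$ is polynomial in the length of the input. The first letter is a separator $\#$ that the head never visits, and one \emph{head letter} also records the state. The initial configuration is $a_0\cdots a_{r-1}\Box\cdots\Box$, with $r$ linear in the length of the input. Attach a bit to every letter, and let the bit on the head letter select the successor. Concatenating the configurations of a computation gives a sequence $b_0b_1\cdots$ over $\Gamma\times\{0,1\}$. There is a fixed function $f$ such that, for all $j\ge0$, the letter at position $j+1+2^n$ is $f(b_j,b_{j+1},b_{j+2})$.

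We use the letters of $\Gamma$ as propositions, together with $d$ for the bit, $c_0,\ldots,c_{n-1}$ for a counter, and an auxiliary $e$. A pair $(a,1)$ stands for $a\wedge d$, and $(a,0)$ for $a\wedge\neg d$. Let $\mathit{zero}=\bigwedge_i\neg c_i$. With $\oplus$ for exclusive or, the formula
\[
\varphi_{\mathit{num}}=\rt\wedge\mathit{zero}\wedge\AG\dx\AX\bigwedge_{i<n}\Bigl(c_i\leftrightarrow @_x\bigl(c_i\oplus\textstyle\bigwedge_{j<i}c_j\bigr)\Bigr)
\]
says that the counter of each node is its depth modulo $2^n$. Put
\[
\sigma=\EX\EF x\wedge\bigwedge_{i<n}(c_i\leftrightarrow @_xc_i),\qquad
\mathit{prev}=\sigma\wedge\neg\EX\EF\sigma .
\]
Then $\sigma$ holds at the strict ancestors of $x$ that have the same counter as $x$. Hence $\mathit{prev}$ holds exactly at the ancestor $2^n$ levels above $x$, if there is one. Let $\mathit{univ}$ and $\mathit{rej}$ be the disjunctions of the head letters with a universal and with a rejecting state, and put
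\begin{align*}
\varphi_{\mathit{init}}={}&\AG\bigvee_{a\in\Gamma}\Bigl(a\wedge\bigwedge_{a'\ne a}\neg a'\Bigr)\wedge\AG(\mathit{zero}\to\#)\wedge\bigwedge_{j<r}(\op{AX})^ja_j\\
&\wedge(\op{AX})^re\wedge\AG\bigl((e\wedge\neg\mathit{zero})\to(\Box\wedge\AX e)\bigr),\\
\varphi_{\mathit{step}}={}&\AG\dx @_{\rt}\AG\bigwedge_{b,b',b''}\Bigl(\bigl[\mathit{prev}\wedge b\wedge\EX(b'\wedge\EX(b''\wedge\EF x))\bigr]\\
&\hspace{12em}\to @_x\AX f(b,b',b'')\Bigr),\\
\varphi_{\mathit{acc}}={}&\AG\neg\mathit{rej}\wedge\AG\bigl(\EX\mathit{univ}\to(\EX d\wedge\EX\neg d)\bigr).
\end{align*}
The conjunction of the four formulas $\varphi_{\mathit{num}},\varphi_{\mathit{init}},\varphi_{\mathit{step}},\varphi_{\mathit{acc}}$ has polynomial size.

In a model, $\varphi_{\mathit{init}}$ fixes the letters down to depth $2^n$, and $\varphi_{\mathit{step}}$ determines each deeper letter from the labels above it. So siblings carry the same letter, and every path from the root spells a computation of $M$. By $\varphi_{\mathit{acc}}$, these computations follow both successors of every universal configuration and never reject. Thus $M$ accepts.

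Conversely, let $M$ accept and let $k\ge2$. Label the $k$-ary tree from the root down, with the prescribed counters and letters, and with $e$ at the depths $r,\ldots,2^n$. Among siblings with a universal head letter, let both bits occur. At an existential head letter, choose a bit that selects a successor from which $M$ accepts. This is possible because the current configuration is determined by the bits of the earlier ones. The other bits are arbitrary. The result is a model.\qed
\end{proof}

We turn to the upper bound. The first lemma trades all hybrid operators for a single universal quantifier over nodes.

\begin{lemma}\label{lem:normal}
From a hybrid formula $\varphi$ one can compute in polynomial time an ECTL+Past formula $\psi$ with $O(|\varphi|)$ subformulas, in which $x$ is a proposition, such that $\varphi$ is satisfiable if and only if some tree $T$ has $T[m],\varepsilon\models\psi$ for all nodes $m$.
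\end{lemma}
\begin{proof}
The formula $\varphi$ is satisfiable if and only if $\varphi_0=\dx @_{\rt}\EF\varphi$ holds at some node of some tree. For every subformula $\dx\chi$ of $\varphi_0$ take a fresh proposition $p_\chi$. Define a translation $(\cdot)^*$ that fixes $x$ and the propositions, commutes with the Boolean and temporal operators, and has
\begin{align*}
(\dx\chi)^*&=p_\chi, & (@_x\chi)^*&=\Past\,\EF(x\wedge\chi^*),\\
\rt^*&=\neg\Y\top, & (@_{\rt}\chi)^*&=\Past(\neg\Y\top\wedge\chi^*).
\end{align*}
Call $T$ \emph{faithful} if each $p_\chi$ holds exactly at those nodes $m$ with $T[m],m\models\chi^*$. Every tree can be made faithful by assigning the fresh propositions, innermost binder first. In a faithful tree, induction on the subformulas $\chi$ of $\varphi_0$ gives
\[
T,v,m\models\chi\iff T[m],v\models\chi^*\qquad\text{for all }v,m .
\]
Indeed, the binder case is the definition of faithfulness, and the other cases are immediate. Now let
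\[
\psi=\EF\varphi_0^*\wedge\bigwedge_{\dx\chi}\AG\bigl(x\to(p_\chi\leftrightarrow\chi^*)\bigr).
\]
As $\varphi_0^*$ is a proposition, $\psi$ holds at the root of every $T[m]$ if and only if $T$ is faithful and $\varphi_0^*$ holds somewhere.\qed
\end{proof}

The second lemma does not involve hybrid logic at all.

\begin{lemma}\label{lem:tableau}
For an ECTL+Past formula $\psi$ with $n$ subformulas, there is a Streett tree automaton with $2^{O(n)}$ states and $O(n)$ pairs that accepts exactly the trees whose root satisfies $\psi$. It can be written down in time $2^{2^{O(n)}}$.
\end{lemma}
\begin{proof}
We treat three modalities at once. Let $\E(\alpha\U_\gamma\beta)$ hold at $v$ if there is a \emph{witness} from $v$, which is
\begin{itemize}
\item a finite path with $\beta$ at its last node and $\alpha$ at all others, or
\item an infinite path with $\alpha$ at all nodes and $\gamma$ at infinitely many.
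\end{itemize}
Then
\begin{gather*}
\E(\alpha\U\beta)\equiv\E(\alpha\U_\bot\beta),\qquad\E\Finf\gamma\equiv\E(\top\U_\gamma\bot),\\
\A(\alpha\U\beta)\equiv\neg\E\bigl(\neg\beta\,\U_\top(\neg\alpha\wedge\neg\beta)\bigr).
\end{gather*}
Rewrite $\psi$ accordingly, and let $\Phi$ be the set of its $O(n)$ distinct subformulas. Below, $\theta$ ranges over the formulas $\E(\alpha\U_\gamma\beta)$ in $\Phi$, and each $\theta$ has a \emph{flag} $\hat\theta$.

A state is a set of formulas from $\Phi$ and of flags that respects the truth tables of $\top$, $\neg$ and $\wedge$. It is initial if it contains $\psi$, contains no formula $\Y\alpha$, and contains each $\alpha\Since\beta\in\Phi$ exactly if it contains $\beta$. A triple $(q,a,P)$ is a transition if the following hold for the formulas in $\Phi$.
\begin{enumerate}[(T1)]
\item A proposition is in $q$ iff it is in $a$.
\item $\EX\alpha\in q$ iff $\alpha\in q'$ for some $q'\in P$.
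\item For all $q'\in P$: $\Y\alpha\in q'$ iff $\alpha\in q$; and $\alpha\Since\beta\in q'$ iff $\beta\in q'$ or both $\alpha\in q'$ and $\alpha\Since\beta\in q$.
\item $\theta\in q$ iff $\beta\in q$ or both $\alpha\in q$ and $\theta\in q'$ for some $q'\in P$.
\item If $\theta\in q$ and $\beta\notin q$, then some $q'\in P$ contains $\theta$ and $\hat\theta$.
\end{enumerate}
For each $\theta$ there are two Streett pairs, which require of a sequence of states:
\begin{enumerate}[(F1)]
\item Infinitely many states contain $\gamma$ or lack $\hat\theta$.
\item If infinitely many states contain $\gamma$, then infinitely many contain $\theta$ or lack $\alpha$.
\end{enumerate}

Let $\rho$ be a fair run that starts in an initial state. We show by induction on the formulas of $\Phi$ that $\rho(v)$ contains exactly those that hold at $v$; in particular, $\psi$ holds at the root. For past formulas this is an induction on the depth of $v$, and only the case of $\theta$ needs an argument. Suppose $\theta\in\rho(v)$. Follow the children provided by (T5) until $\beta$ holds. By (T4), $\alpha$ holds on the way. If $\beta$ is never reached, then $\gamma$ holds infinitely often by (F1). In both cases we have a witness. Suppose, conversely, that there is a witness from $v$. Some state on it contains $\theta$: the last one by (T4) if the witness is finite, and some state by (F2) if it is infinite. By (T4), $\theta$ propagates back to $\rho(v)$.

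Now let $\psi$ hold at the root of $T$, and label each node with the formulas that hold there. The root gets an initial state, and (T1)--(T4) and (F2) are satisfied. To place the flag $\hat\theta$, go through the nodes in order of depth. Whenever $\theta$ holds at a node $v$ that is not on a witness chosen before, choose a witness from $v$ and flag all its nodes except $v$. The chosen witnesses are disjoint, since an earlier witness can enter $T_v$ only through $v$.

A node satisfying $\theta\wedge\neg\beta$ lies on a chosen witness and is not its last node. The next node is flagged and satisfies $\theta$, which gives (T5). A flagged node lies on the same chosen witness as its parent. So a path that is flagged from some point on eventually follows a single infinite witness, which gives (F1).\qed
\end{proof}

\begin{remark}
B\"uchi acceptance would not do in Lemma~\ref{lem:tableau}. No non-deterministic B\"uchi automaton recognizes the binary trees satisfying $\neg\E\Finf p$ \cite{Rabin70}. For this reason, the translation into equivalent B\"uchi automata in the preprint \cite{Weber07} does not, as written, cover negated fairness formulas. Weber's later work on non-hybrid logics handles fairness by a stronger acceptance condition \cite{Weber09b}.
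\end{remark}

This brings us to the main theorem.

\begin{theorem}[Weber]\label{theo:main}
For every $C\subseteq\{\U,\Y,\Finf,\Past,\Since\}$, satisfiability of $\HB{\X,\F,C}$ is \TWOEXP-complete.
\end{theorem}
\begin{proof}
Hardness is Proposition~\ref{prop:hard}. Given $\varphi$, Lemmas~\ref{lem:normal} and~\ref{lem:tableau} yield an automaton $\aut$ with at most $N=2^{O(|\varphi|)}$ states, pairs and letters, such that $\varphi$ is satisfiable if and only if there is a tree $T$ for which $\aut$ accepts every $T[m]$. By Theorem~\ref{theo:marks} below, this can be decided in time $2^{N^{O(1)}}=2^{2^{O(|\varphi|)}}$.\qed
\end{proof}

\section{Acceptance for All Placements of a Mark}\label{sec:automata}

In this section, $\aut=(Q,\Sigma,I,\Delta,\Omega)$ is any Streett tree automaton over the alphabet $\Sigma=2^{\prop\cup\{x\}}$, and $N$ is the maximum of $|Q|$, $|\Omega|$ and $|\Sigma|$.

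\begin{theorem}\label{theo:marks}
It can be decided in time $2^{N^{O(1)}}$ whether there is a tree $T$ such that $\aut$ accepts $T[m]$ for all nodes $m$.
\end{theorem}

Call a move at $v$ \emph{plain} if it is on the letter $V(v)$, and \emph{marked} if it is on $V(v)\cup\{x\}$. A run on $T[m]$ makes plain moves along the path from the root to $m$, makes one marked move at $m$, and continues with runs on the unmarked subtrees that hang off this path. At each node $v$ we collect in a set $R(v)$ the states for which the mark is still to come, and in a set $D(v)$ the states from which $T_v$ has a fair run.

Only the second claim concerns infinite paths. To verify it with finite memory, runs that reach the same state at the same node have to be merged. Infinitely many merges could splice fair runs into an unfair one. We prevent this by arranging $D(v)$ in a list in which a run may only move towards the front.

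\begin{mydefinition}
A \emph{certificate} for $T$ assigns to each node $v$ a set $R(v)\subseteq Q$, a possibly empty list $s_1(v),\ldots,s_{\ell(v)}(v)$ of distinct states, and a set $Z(v)\subseteq\{1,\ldots,\ell(v)\}$. We write $D(v)$ for the set of states in the list. We require that $R(\varepsilon)\subseteq I$ and that every node $v$ satisfies the following.
\begin{enumerate}[(C1)]
\item For each child $w$ and each $q\in R(w)$, some plain move at $v$ from a state in $R(v)$ sends $q$ to $w$ and a state in $D(u)$ to every other child $u$.
\item Some marked move at $v$ from a state in $R(v)$ sends a state in $D(u)$ to every child $u$.
\item For each $i\le\ell(v)$, some plain move at $v$ from $s_i(v)$ sends to every child $u$ a state $s_j(u)$ such that $j<i$, or $j=i$ and $i\in Z(u)$.
\end{enumerate}
In addition, we require for every $i$:
\begin{enumerate}[(C1)]
\setcounter{enumi}{3}
\item If $i\in Z(u)$ for all nodes $u$ of a path, then the states $s_i(u)$ along this path form a fair sequence.
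\end{enumerate}
\end{mydefinition}

\begin{lemma}\label{lem:certificate}
A tree $T$ has a certificate if and only if $\aut$ accepts $T[m]$ for all nodes $m$.
\end{lemma}
\begin{proof}
Let $T$ have a certificate. Starting from any state in $D(v)$, the moves given by (C3) define a run on $T_v$ in which the state at each node $u$ is in the list of $u$. Along a path, its position in the list never increases, so it is eventually a constant $i$. From then on $i\in Z(u)$, and the sequence of states is fair by (C4). Thus every state in $D(v)$ starts a fair run on $T_v$.

Given $m$, take the marked move at $m$ given by (C2). Apply (C1) repeatedly to extend it upwards to the root, where the state is in $I$. Every node $u$ that is not on the path from the root to $m$, but whose parent is, has received a state in $D(u)$. Attach a fair run on $T_u$ there. Every infinite path eventually stays in one of these subtrees, so $\aut$ accepts $T[m]$.

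For the converse, fix for each $m$ a fair run $\rho_m$ on $T[m]$ that starts in $I$. Let
\[
R(v)=\{\rho_m(v)\mid m\ge v\},\qquad D(v)=\{q\mid q\text{ starts a fair run on }T_v\}.
\]
Then $R(\varepsilon)\subseteq I$. Condition (C1) for $q=\rho_m(w)$ with $m\ge w$ is satisfied by the move of $\rho_m$ at $v$, and (C2) by the move of $\rho_v$ at $v$.

It remains to order the sets $D(v)$. From the root down, we give each node $v$ a list of fair runs on $T_v$, one for each state in $D(v)$, and let $s_i(v)$ be the first state of the $i$-th run. The list at the root is arbitrary, and $Z(\varepsilon)=\emptyset$. For a child $u$ of $v$, restrict the runs in the list of $v$ to $T_u$, keeping their order. Discard every run that now starts in the same state as an earlier one. Then append a fair run for each state of $D(u)$ that is still missing. Let $Z(u)$ consist of those $i\le\ell(v)$ for which none of the first $i$ runs was discarded.

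If $i\in Z(u)$, then the $i$-th run at $u$ is the restriction of the $i$-th run at $v$. For any other $i\le\ell(v)$, the state that the $i$-th run at $v$ sends to $u$ is listed at a position smaller than $i$. This gives (C3). Along a path as in (C4), all the states $s_i(u)$ belong to a single fair run, which gives (C4).\qed
\end{proof}

The next lemma is needed only if the branching degree is not fixed in advance, that is, for the classes (b) and (c).

\begin{lemma}\label{lem:degree}
If $T$ has a certificate, then so does a tree obtained from $T$ by deleting subtrees, in which a remaining node that had $k$ children keeps $\min(k,2N^2)$ of them.
\end{lemma}
\begin{proof}
Work from the root down. At a node $v$, fix a move as in (C3) for each $i$, and keep one child for each state in its image. Further, for each state $q$, keep $N$ children $u$ with $q\in D(u)$, or all of them if there are fewer. These are at most $2N^2$ children. Keep arbitrary further ones to reach $\min(k,2N^2)$. Conditions (C3) and (C4) still hold.

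Take a move as in (C1), for a kept child $w$, or as in (C2), and restrict it to the kept children. Suppose its image has lost a state $q$. Then $q\in D(u)$ for a deleted child $u$, so $N$ kept children have $q$ in their list. They receive at most $N-1$ different states, hence two of them receive the same one. Send $q$ instead to one of these two, choosing one other than $w$ in the case of (C1). The image gains $q$ and loses nothing. By repeating this we restore the original image, and so obtain a move as required.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{theo:marks}]
By Lemma~\ref{lem:certificate}, we have to decide whether some tree has a certificate. For a set $K$ of degrees, consider the following game. A \emph{label} consists of a letter from $2^{\prop}$, a set $R$, a list $s$ and a set $Z$, as in a certificate. The first player begins by choosing a label with $R\subseteq I$. From a label, she chooses a tuple of labels whose length is in $K$, such that (C1)--(C3) hold for a node and children with these labels. Her opponent picks an entry of the tuple, and the play continues from there.

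For each $i\le N$ and each $(L,G)\in\Omega$, the game has the Streett pair
\[
\bigl(\{\text{labels with }i\in Z\text{ and }s_i\in L\},\ \{\text{labels with }i\notin Z\text{ or }s_i\in G\}\bigr).
\]
If $i\notin Z$ infinitely often in a play, this pair is satisfied. Otherwise it says that the states $s_i$ satisfy $(L,G)$. So these pairs together express (C4). A winning strategy of the first player therefore unfolds into a tree with degrees in $K$ and a certificate for it. Conversely, she wins by following such a tree.

For class (a) we take $K=\{k\}$. By Lemma~\ref{lem:degree}, it suffices for class (b) to try $K=\{k\}$ for each $k\le2N^2$, and for class (c) to take $K=\{1,\ldots,2N^2\}$. There are at most $N\cdot4^N(N+1)^N$ labels, and the tuples have length $O(N^2)$. Conditions (C1)--(C3) can be tested by trying all maps from the children to $Q$. So each game has $2^{N^{O(1)}}$ positions and at most $N^2$ pairs, and is constructed in time $2^{N^{O(1)}}$. Proposition~\ref{prop:streett} completes the proof.\qed
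\end{proof}

\section{Conclusion}\label{sec:conclusion}

The \TWOEXP{} bound for hybrid branching-time logics splits into two independent exponentials. The first is the tableau of the underlying temporal logic. The second is the cost of one universal quantifier over nodes, which is eliminated by a set of states and an ordered list of runs. Past modalities and fairness affect only the first part.

Two questions remain.
\begin{itemize}
\item We have bypassed non-emptiness of alternating one-pebble automata, which is also studied in \cite{Weber07}, and have not reproved that result. Does it have an equally short proof by certificates?
\item The upper bound for branching-time logics with forgettable past in \cite{Weber09b} also uses pebbles. Can the list of runs replace them there as well?
\end{itemize}

\end{document}
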